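\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\dd{\mathrm{d}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cX{\mathcal{X}}
\def\one{\mathbf{1}}
\def\ac{\mathrm{ac}}
\def\eps{\varepsilon}
\DeclareMathOperator{\spr}{spr}

\title{The number of absorbed particles in branching L\'evy processes and
branching random walks that can survive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a supercritical branching L\'evy process or branching random
walk, started from $x>0$ and absorbed on $(-\infty,0]$. We study the total
number $K$ of absorbed particles in the whole range where survival is
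possible. For any non-monotone motion and any offspring law with an
exponential moment, we show that $\E^x[s^K;K<\infty]$ is finite exactly when
$s\le s_0$, for some $1<s_0<\infty$. If the offspring law has all exponential
moments and the displacement of a particle has a density or is lattice, we
prove that $\P^x(K=n)\sim h(x)s_0^{-n}n^{-3/2}$, up to periodicity, with an
error term uniform in $x$. This extends results of Berestycki, Brunet, Harris
and Mi\l{}o\'s and of Corre from Brownian motion to motions with jumps of both
signs. The same law holds when the displacement has a singular part satisfying
a smallness condition. It does not hold for every motion: in a family of
dyadic branching compound Poisson processes the exponent is successively
$3/2$, $5/3$ and $5/2$, and it leaves the value $3/2$ exactly when our
condition fails.
\end{abstract}

\section{Introduction}

Consider a population of particles on the real line, started under $\P^x$
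from one particle at $x>0$. Particles behave independently and move in one of
the following two ways.
\begin{itemize}
\item[(L)] A particle follows a L\'evy process $Y$ during an independent
exponential time $\mathbf e$ of rate $\beta$. Neither $Y$ nor $-Y$ is
non-decreasing. We put $\xi=Y_{\mathbf e}$ and
$\eta=\inf_{t\le\mathbf e}Y_t$.
\item[(W)] A particle makes a single jump $\xi$, which takes both signs with
positive probability. We put $\eta=\xi$.
\end{itemize}
A particle born at $x$ is absorbed if $x+\eta\le0$. Otherwise it is replaced
by an independent number $L$ of children, born at $x+\xi$. We write
$G(z)=\E[z^L]$ and assume throughout that $m=\E[L]>1$ and that the radius of
convergence $R$ of $G$ is larger than $1$. The fixed point of $G$ in $[0,1)$
is denoted by $q$.

Let $K$ be the total number of absorbed particles. The process survives if no
generation is empty. Since particles can reach arbitrarily high levels, the
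possibility of survival does not depend on $x$. As for branching Brownian
motion \cite{kesten,BBHM}, there are three regimes.
\begin{itemize}
\item[] \emph{Regime A:} the process dies out almost surely.
\item[] \emph{Regime B:} survival is possible and $m\E[e^{-\theta\xi}]>1$ for
all $\theta>0$. Then $K=\infty$ almost surely on survival.
\item[] \emph{Regime C:} $m\E[e^{-\theta\xi}]\le1$ for some $\theta>0$. Then
survival is possible and $K<\infty$ almost surely.
\end{itemize}
These facts are classical (see \cite{biggins}), and Lemma~\ref{L:regimes}
contains short proofs. For dyadic branching Brownian motion with drift $\mu$,
regime~B is $|\mu|<\sqrt{2\beta}$ and regime~C is $\mu\ge\sqrt{2\beta}$.

\emph{We always assume that we are in regime B or C.} In regime~C we fix any
$\theta$ as above and put $\ell=1$. In regime~B we put $\theta=0$ and
$\ell=q$. Our object of study is
\[
p_n(x)=\P^x(K=n),\qquad
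\omega_s(x)=\E^x\big[s^K;K<\infty\big]=\sum_{n\ge0}p_n(x)s^n .
\]

\subsection{The tail behaviour of $K$}

In regime~A, tails are polynomial under suitable moment assumptions. This was
studied by Addario-Berry and Broutin \cite{ABB} and by A\"id\'ekon, Hu and
Zindy \cite{AHZ} for branching random walks, by Maillard \cite{maillard} for
branching Brownian motion, and by Profeta \cite{profeta} for spectrally
negative L\'evy motions.

For dyadic branching Brownian motion in regime~C, Berestycki, Brunet, Harris
and Mi\l{}o\'s \cite[Theorem~1]{BBHM} proved that there is $s_0\in(1,\infty)$
such that $\omega_s$ is finite exactly for $s\le s_0$. They also proved that
$\omega_s$ is monotone, that $\omega_{s_0}'(0)=0$, and that for fixed $x$
\begin{equation}\label{bbm}
p_n(x)\sim\frac{-\omega_{s_0}'(x)}{2\sqrt{\pi\beta(s_0-1)}}\;
s_0^{-n}n^{-3/2}.
\end{equation}
Corre \cite{corre} obtained an equivalent of the same form for branching
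Brownian motion with a general offspring law, on the extinction event and when
$s_0<R$. This covers regime~B. Both works use the continuity of the paths,
which makes the $\omega_s$ translates of one solution of an ordinary
differential equation. This structure is lost in general when particles jump
over the barrier, an obstacle pointed out in \cite{profeta}. We know of no
analogue of \eqref{bbm} for such motions.

Our first result requires no further hypothesis.

\begin{thm}\label{T:moments}
There exists $s_0\in(1,\infty)$ such that
\begin{enumerate}
\item for $0\le s\le s_0$, $\omega_s(x)$ is finite for all $x>0$;
\item for $s>s_0$, $\omega_s(x)$ is infinite for all $x>0$.
\end{enumerate}
For $s\in[1,s_0]$ the function $\omega_s$ is non-increasing, is bounded by
$s$, and tends to $\ell$ at infinity. In regime~C, $\omega_s$ is
non-decreasing for $s<1$, and $|\omega_s(x)-1|\le Ce^{-\theta x}$ for all
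$s\in[0,s_0]$ and $x>0$.
\end{thm}

We call the motion \emph{lattice} if it takes its values in a discrete
subgroup of $\R$. By scaling, we then assume that the smallest such subgroup is
$\Z$, and we let $\Lambda$ be the counting measure on $\Z$ and
$\cX=\{1,2,\dots\}$. Otherwise $\Lambda$ is the Lebesgue measure and
$\cX=(0,\infty)$. Let $\sigma$ be the mass of the part of the law of $\xi$
that is singular with respect to $\Lambda$. Consider the condition
\begin{equation}\label{H}
\sigma<1,\qquad \omega_{s_0}(0+)<R,\qquad
\sigma\,G'\big(\omega_{s_0}(0+)\big)<1 .\tag{H}
\end{equation}
\emph{It holds automatically when $R=\infty$ and $\xi$ is lattice or has a
density.} For dyadic branching this includes every L\'evy motion with a
Gaussian part, stable motions with drift, compound Poisson motions with a
non-zero drift, and all random walks on $\Z$.

\begin{thm}\label{T:local}
Assume \eqref{H}. There exist an integer $d\ge1$ and functions
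$r:\cX\to\Z/d\Z$ and $h:\cX\to(0,\infty)$ with the following property. For
$n\ge1$, one has $p_n(x)=0$ unless $n\equiv r(x)$ modulo $d$, and in that case
\begin{equation}\label{main}
\P^x(K=n)=s_0^{-n}n^{-3/2}\Big(h(x)+O\big(e^{-\theta x}/n\big)\Big),
\end{equation}
uniformly in $x\in\cX$ and $n$. One has $d=1$ in regime~C, and also whenever
$\P(L=0)>0$. In the remaining non-lattice cases,
$d=\gcd\{j-1:\P(L=j)>0\}$ and $r\equiv1$.
\end{thm}

The critical case $\inf_\theta m\E[e^{-\theta\xi}]=1$ is included, and no
moment of $\xi$ is required beyond what defines the regime. The uniform error
term is not contained in \cite{BBHM,corre}, even for Brownian motion. Regime~B
enters the proofs only through the fact that $\{K<\infty\}$ is the extinction
event. The statements made for regime~B therefore also hold in regime~C for
$\P^x(K=n,\text{ extinction})$, which is the quantity studied in \cite{corre}.

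\subsection{The prefactor and the value of $s_0$}

Put $\zeta=\xi-\eta\ge0$. In case (W), $\zeta=0$. In case (L), the
Wiener--Hopf factorisation \cite[Theorem~VI.5]{bertoin} says that $\zeta$ is
independent of $\eta$ and has the law of $\sup_{t\le\mathbf e}Y_t$. Define
\begin{equation}\label{deff}
f_s(y)=s\quad(y\le0),\qquad
f_s(y)=\E\big[G(\omega_s(y+\zeta))\big]\quad(y>0).
\end{equation}

\begin{thm}\label{T:fit}
Assume \eqref{H} and that the motion is not lattice. Then $\omega_{s_0}$ is
absolutely continuous, and $h=-c\,\omega_{s_0}'$ for a constant $c>0$, where
$\omega_{s_0}'$ is the left derivative. Moreover, $s_0$ is the only
$s\in(1,s_0]$ for which $f_s$ is continuous at $0$.
\end{thm}

For Brownian motion, $-\eta$ is exponential and $\omega_s'(0)$ is a positive
multiple of $f_s(0+)-s$. The last assertion thus extends the identity
$\omega_{s_0}'(0)=0$. In general the constant is less explicit than in
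\eqref{bbm}: it is given by \eqref{constant} below in terms of two
eigenvectors.

\subsection{A phase transition for the exponent}

It is natural to ask whether the exponent $3/2$ holds for every L\'evy motion,
at least for dyadic branching. The answer is no.

\begin{thm}\label{T:example}
Let $L=2$ and $\beta=1$. Let $Y$ be the compound Poisson process that jumps
down at rate $1$ and up at rate $\lambda\ge6$, all jump sizes being standard
exponential. The process is in regime~C. There exists $\lambda_c\in(6,20)$
such that, for every $x>0$,
\[
\P^x(K=n)\sim-c_\lambda\,\omega_{s_0}'(x)\,s_0^{-n}n^{-\alpha},\qquad
\alpha=\begin{cases}
3/2&\text{if }\lambda<\lambda_c,\\
5/3&\text{if }\lambda=\lambda_c,\\
5/2&\text{if }\lambda>\lambda_c,
\end{cases}
\]
where $c_\lambda>0$ and $\omega_{s_0}'(x)<0$. The quantity
$\sigma G'(\omega_{s_0}(0+))$ is smaller than $1$ for $\lambda<\lambda_c$ and
equal to $1$ for $\lambda\ge\lambda_c$.
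\end{thm}

In this family \eqref{H} is therefore necessary and sufficient for
\eqref{main}, and the last inequality in \eqref{H} cannot be made non-strict.
We do not determine the behaviour of $p_n(x)$ in general when \eqref{H} fails.
In particular, for purely singular non-lattice displacements we only have
Theorem~\ref{T:moments}.

\section{Proofs}

After some preliminaries, the theorems are proved in the order in which they
were stated. Theorem~\ref{T:moments} comes from a sliding argument in the
spirit of \cite{BN}, applied to $f_s$. For Theorem~\ref{T:local} we follow the
classical route to a square-root singularity, through a simple eigenvalue and
a fold \cite{CR}. Morgenbesser \cite{morgenbesser} carried this out for
countable systems with a compact Jacobian. Our Jacobian need not be compact,
and the main work is to recover enough compactness. The proof of
Theorem~\ref{T:example} adapts the differential equation method of
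\cite{neveu,maillard,BBHM}.

We use Pringsheim's theorem (a power series with non-negative coefficients is
singular at its radius of convergence) and the transfer theorem
\cite[Theorems VI.1, VI.3 and VI.5]{FS}, in the following form. Suppose that a
power series is analytic in $\{|s|<s_0+\eps\}\setminus[s_0,\infty)$. In its
expansion at $s_0$, a term $(1-s/s_0)^a$ with $a\notin\{0,1,\dots\}$
contributes $s_0^{-n}n^{-a-1}(1+O(1/n))/\Gamma(-a)$ to the $n$th coefficient,
and a remainder $O(|1-s/s_0|^a)$ contributes $O(s_0^{-n}n^{-a-1})$. The
contributions of finitely many such singularities on $|s|=s_0$ add up. The
proof is a contour estimate, so it applies to series with values in a Banach
space.

\subsection{Preliminaries}

In both models $\eta$ and $\zeta$ are independent, $\xi$ takes both signs, and
$\P(\eta>-\eps)$ and $\P(\zeta<\eps)$ are positive for all $\eps>0$. Let $S_k$
be a sum of $k$ independent copies of $\xi$. Write $e_a(x)=e^{-ax}$,
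$\kappa(x)=\P(x+\eta\le0)$ and
\[
P_\eta g(x)=\E[g(x+\eta)],\qquad
Q_\eta g(x)=\E[g(x+\eta);x+\eta>0],\qquad
P_\zeta g(x)=\E[g(x+\zeta)].
\]
On $(0,\infty)$, the kernel $Q=Q_\eta P_\zeta$ describes the life of a particle
that is not absorbed. The kernel $\bar Q=P_\zeta Q_\eta$ is that of the walk
$S$ killed on $(-\infty,0]$. They are related by
\begin{equation}\label{conj}
Q^{k+1}=Q_\eta\bar Q^kP_\zeta .
\end{equation}
Let $N_k$ be the number of particles of generation $k$, let $X_v$ be the
birthplace of $v$, and let $K_k$ be the number of absorbed particles in
generations $0,\dots,k-1$. Constants $c,C>0$ may change from line to line.

\begin{lem}\label{L:irred}
Assume $\sigma<1$. If $x\in\cX$, $F\subset\cX$ and $\Lambda(F)>0$, then
$Q^k(x,F)>0$ for some $k\ge1$. In the non-lattice case one can choose $k$ so
that also $Q^{k+1}(x,F)>0$.
\end{lem}

\begin{proof}
We have $Q_\eta1>0$, and $P_\zeta\one_F>0$ on a subset of $\cX$ of positive
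measure. A path between two positive points stays positive if its steps are
arranged in decreasing order. Hence
$\bar Q^k(y,F')\ge\P(y+S_k\in F')/k!$ for $F'\subset\cX$. By \eqref{conj}, it
is enough to consider the free walk.

In the lattice case, the possible values of the $S_k$ form a subsemigroup of
$\Z$ containing both signs. This is a group, hence it is $\Z$. In the
non-lattice case, the law of $S_2$ dominates a positive multiple of $\Lambda$
on some interval. So the law of $S_{2j}$ does so on an arbitrarily long
interval when $j$ is large. One more step translates this interval by any
chosen point of the support of $\xi$, with an arbitrarily small loss of length.
As $\xi$ takes both signs, for any bounded interval there is $k$ such that the
laws of $S_k$ and $S_{k+1}$ both dominate a positive multiple of $\Lambda$ on
it.
\end{proof}

\begin{lem}\label{L:regimes}
In regime~C, survival is possible and
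\begin{equation}\label{green}
\E^x[K]=\sum_{k\ge0}(mQ)^k\kappa(x)\le Ce^{-\theta x},\qquad
\sum_{k\ge0}(m\bar Q)^ke_{3\theta/2}\le Ce_\theta .
\end{equation}
In regime~B, almost surely, $K<\infty$ if and only if the process dies out. In
both regimes $\omega_0\le\ell$ and $\omega_0(x)\to\ell$ as $x\to\infty$.
\end{lem}

\begin{proof}
\emph{Regime C.} Note that $\E[e^{-\theta\eta}]<\infty$ by independence. We
have
\[
mQe_\theta(x)\le e_\theta(x)-m\E\big[e^{-\theta(x+\eta+\zeta)};x+\eta\le0\big]
\le e_\theta(x)-m\E[e^{-\theta\zeta}]\,\kappa(x),
\]
and the first bound follows by telescoping. Thus $\omega_0(x)\to1$. Since the
tree without absorption is supercritical, survival is possible.

For the second bound, consider the walk whose step law is proportional to
$e^{-\theta z}\P(\xi\in\dd z)$. Let $U^-$ be the renewal measure of the
absolute values of its strict descending ladder heights, and $U^+$ that of its
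weak ascending ladder heights. Both give bounded mass to intervals of length
one. Start this walk from $y$, and decompose its path at the descending ladder
epochs. By the duality lemma \cite[XII.2]{feller}, the mean number of visits to
$J=(j,j+1]$ before entering $(-\infty,0]$ is
\[
\int_{[0,y)}U^-(\dd z)\,U^+(J-y+z)\le C(1+j),
\]
because only $z\ge y-j-1$ contributes. As $m\E[e^{-\theta\xi}]\le1$, the second
sum in \eqref{green} is at most
$Ce^{-\theta y}\sum_{j\ge0}(1+j)e^{-\theta j/2}$.

\emph{Regime B.} The function $a\mapsto m\E[e^{-a\xi}]$ is lower semicontinuous
on $[0,\infty)$ and tends to infinity, so its infimum exceeds $1$. Cram\'er's
theorem \cite[Corollary~2.2.19]{DZ} gives, with no moment assumption,
$\P(S_k\le0)^{1/k}\to\inf_{a\ge0}\E[e^{-a\xi}]$. Adding one negative step, we
find $k$ and $\delta>0$ with $m^k\P(S_k\le-\delta)>1$. In the process without
absorption, the lines of descent that go down by at least $\delta$ every $k$
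generations form a supercritical Galton--Watson tree. Hence
$\P^x(K\ge1)\ge c>0$ for all $x$.

On $\{K=n\}\cap\{\text{survival}\}$, the conditional probability of $\{K=n\}$
given the first $k$ generations is therefore eventually at most $1-c$. By
L\'evy's zero--one law this event is null. Finally, $\omega_0(x)$ is the
probability that the tree is finite and that no particle is absorbed, which
increases to $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:moments}}

Put $\Phi_sw=s\kappa+QG(w)$. By the branching property,
\begin{equation}\label{fixed}
\omega_s=\Phi_s\omega_s,\qquad
\Phi_s^kw(x)=\E^x\Big[s^{K_k}\prod_{|v|=k}w(X_v)\Big].
\end{equation}
Let $\iota=1$ in regime~C and $\iota=0$ in regime~B. By
Lemma~\ref{L:regimes}, $\Phi_s^k\iota\uparrow\omega_s$ for $s\ge1$.

For a non-negative function $g$ on $\R$, let
\[
Tg(y)=\E\big[G\big(P_\eta g(y+\zeta)\big)\big].
\]
The operator $T$ is monotone and commutes with translations. By \eqref{deff}
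and \eqref{fixed}, $\omega_s=P_\eta f_s$ and $f_s=Tf_s$ on $(0,\infty)$.

\begin{lem}\label{L:comp}
Let $s\ge1$.
\begin{enumerate}
\item If $g:\R\to[\iota,\infty]$ satisfies $g\ge s$ on $(-\infty,0]$ and
$Tg\le g$ on $(0,\infty)$, then $f_s\le g$.
\item If $\omega_s\ge c$ on $(0,\infty)$, with $c\ge1$ and $c>\iota$, then
$\omega_s\equiv\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
1. On $(0,\infty)$, the function $w=P_\eta g$ satisfies $w\ge\iota$ and
$\Phi_sw=s\kappa+Q_\eta Tg\le w$. Hence $\omega_s\le w$, and
$f_s\le Tg\le g$ on $(0,\infty)$.

2. By \eqref{fixed},
$\omega_s(x)\ge\E^x[s^{K_k}c^{N_k}]\ge\Phi_s^k\iota(x)+(c-\iota)\P^x(N_k>0)$.
In the limit, $\omega_s(x)\ge\omega_s(x)+(c-\iota)\P^x(\text{survival})$.
\end{proof}

\begin{lem}\label{L:slide}
If $s\ge1$ and $\omega_s\not\equiv\infty$, then $f_s$ and $\omega_s$ are
non-increasing, are bounded by $s$, and tend to $\ell$.
\end{lem}

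\begin{proof}
The case $s=1$ of regime~C is trivial. In the other cases,
Lemma~\ref{L:comp}(2) shows that $f_s<s$ somewhere. Put
$g(y)=\inf_{z<y}f_s(z)$. This function is non-increasing and left-continuous,
and $\{g=s\}=(-\infty,y_*]$ for some $y_*\in[0,\infty)$.

If $0<z<y$, then $f_s\ge g(\cdot+y-z)$ on $\R$, so that
$f_s(z)=Tf_s(z)\ge Tg(y)$. For $y>y_*$, the infimum defining $g(y)$ can be
restricted to $0<z<y$, and therefore $g(y)\ge Tg(y)$. Lemma~\ref{L:comp}(1)
applies to $g(\cdot+y_*)$ and gives
\[
f_s(y)\le g(y+y_*)\le g(y).
\]
Thus $f_s$ is non-increasing and bounded by $s$, and so is
$\omega_s=P_\eta f_s$.

Their common limit is a fixed point of $G$, hence equals $q$ or $1$. In
regime~C it is at least $1$. In regime~B it is not $1$, by
Lemma~\ref{L:comp}(2).
\end{proof}

Let $s_0=\sup\{s\ge1:\omega_s\not\equiv\infty\}$. Choose $y,\eps>0$ with
$\kappa(y+\eps)>0$. Whenever $s\ge1$ and $\omega_s\not\equiv\infty$,
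\[
s\ge f_s(y)\ge\P(\zeta\le\eps)\,G\big(s\kappa(y+\eps)\big).
\]
Since $G$ grows at least quadratically, $s_0<\infty$. By monotone convergence,
$\omega_{s_0}\le s_0$, so Lemma~\ref{L:slide} applies on $[1,s_0]$.

In regime~C with $s<1$, we have $\Phi_s^k1\downarrow\omega_s$. So
Lemma~\ref{L:comp}(1) holds with reversed inequalities for functions
$g:\R\to[0,1]$. Since $f_s\to1>s$, the argument of Lemma~\ref{L:slide} with
$g(y)=\sup_{z<y}f_s(z)$ shows that $f_s$ and $\omega_s$ are non-decreasing. It
remains to prove that $s_0>1$, and the exponential bound.

\medskip\noindent\emph{Regime B.} As $G''$ is bounded below on $[1/2,1]$,
\[
G\Big(\frac{1+w}2\Big)\le\frac{1+G(w)}2-c(1-w)^2,\qquad 0\le w\le1 .
\]
Survival is possible, so $f_1<1$ on $(0,\infty)$. For $y>0$ it follows that
$\E[\omega_1(y+\zeta)]=\E[f_1(y+\xi)]\le\E[f_1(\xi)]<1$. Let
$g=\frac12(1+f_1)+\eps$. By Jensen's inequality there is $c_1>0$, independent
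of $\eps$, such that
\[
Tg\le\tfrac12(1+f_1)-c_1+\eps G'(1+\eps)\quad\text{on }(0,\infty).
\]
This is at most $g$ for small $\eps$, and Lemma~\ref{L:comp}(1) gives
$s_0\ge1+\eps$.

\medskip\noindent\emph{Regime C.} Let $\phi=e_\theta$ on $(-\infty,0]$ and
$\phi=e_\theta+\sum_{k\ge0}(m\bar Q)^ke_{2\theta}$ on $(0,\infty)$. By
\eqref{green}, $e_\theta\le\phi\le Ce_\theta$, and hence
$P_\eta\phi\le Ce_\theta$. By construction,
$m\E[\phi(y+\xi)]+e^{-2\theta y}\le\phi(y)$ for $y>0$. Since $\zeta\ge0$ and
$R>1$, for a small $\eps>0$ and all $y>0$ we get
\[
T(1+\eps\phi)(y)\le1+\eps m\E[\phi(y+\xi)]+C\eps^2e^{-2\theta y}
\le1+\eps\phi(y).
\]
Thus $s_0\ge1+\eps$.

Now $f_{s_0}$ is bounded and tends to $1$. So there is $y_1>0$ such that
$f_{s_0}(y)\le1+\eps e^{-\theta(y-y_1)}$ for all $y\le y_1$. The function
\[
g=\min\big(f_{s_0},\,1+\eps\phi(\cdot-y_1)\big)
\]
equals $f_{s_0}$ on $(-\infty,y_1]$. It satisfies $Tg\le g$ on $(0,y_1]$
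because $Tg\le Tf_{s_0}$, and on $(y_1,\infty)$ because both terms of the
minimum satisfy this inequality. Hence $f_{s_0}\le g\le1+Ce_\theta$ and
$\omega_{s_0}\le1+Ce_\theta$. Finally, $1-\omega_0\le Ce_\theta$ by
\eqref{green}. \qed

\subsection{Proof of Theorem~\ref{T:local}}

We assume \eqref{H}. All functions are defined on $\cX$, and ``a.e.'' refers
to $\Lambda$. A function also denotes the operator of multiplication by it. By
Fubini's theorem, $Q$ maps functions that vanish a.e.\ to functions that vanish
a.e.

\subsubsection{A resummed equation}

For complex $s$ with $|s|\le s_0$, put
\begin{gather*}
u_s=\omega_s-\omega_0,\qquad D=G'(\omega_0),\qquad W=G'(\omega_{s_0}),\qquad
V_s=G'(\omega_s)-D,\qquad V=V_{s_0},\\
N(u)=G(\omega_0+u)-G(\omega_0)-Du,\qquad
\cG=\sum_{k\ge0}(QD)^kQ,\qquad H=\sum_{k\ge0}(QD)^k\kappa .
\end{gather*}
The functions $u_s$, $V_s$ and $N(u_s)$ are power series in $s$ with
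non-negative coefficients. In particular $|u_s|\le u_{s_0}$ and $|V_s|\le V$.
By Theorem~\ref{T:moments} and \eqref{H}, the functions $u_{s_0}$ and $V$ are
bounded by $Ce_\theta$ and tend to $0$ at infinity.

For $s>0$ we have $u_s\ge s\kappa$, and $u_s(x)>0$ whenever $Qu_s(x)>0$. So
$u_s>0$ and $V_s>0$ everywhere, by Lemma~\ref{L:irred}.

Equation \eqref{fixed} reads $u_s=s\kappa+QDu_s+QN(u_s)$. We extract the
coefficient of $s^n$, $n\ge1$, and iterate. The remainder $(QD)^kp_n$ tends to
$0$. Indeed, in regime~B, $D\le G'(q)<1$. In regime~C, $D\le m$ and the
remainder is bounded by the tail of the first series in \eqref{green}.
Therefore
\begin{equation}\label{resum}
u_s=sH+\cG N(u_s),\qquad |s|\le s_0,
\end{equation}
and $\kappa\le H=p_1\le Ce_\theta$.

\begin{lem}\label{L:period}
There exist $d$ and $r$, with the values announced in Theorem~\ref{T:local},
such that $p_n(x)=0$ for $n\ge1$, $n\not\equiv r(x)$. Moreover, if $|s|=s_0$
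and $s^d\ne s_0^d$, then $|V_s|<V$ on a set of positive measure.
\end{lem}

\begin{proof}
Let $d(x)$ be the gcd of the differences between elements of the non-empty set
$\mathcal S(x)=\{n\ge1:p_n(x)>0\}$. If $|s|=s_0$ and $(s/s_0)^{d(x)}\ne1$, then
$|u_s(x)|<u_{s_0}(x)$, and so $|V_s(x)|<V(x)$. It is enough to find $d\ge1$
that divides every $d(x)$ and equals $d(x)$ on a set of positive measure.

Suppose first that $\ell>0$, that is, regime~C holds or $\P(L=0)>0$. From
$\omega_0=QG(\omega_0)$ and Lemma~\ref{L:irred} we get $\omega_0>0$
everywhere. Then $D>0$, $p_1=H>0$ and $p_2=\frac12\cG(G''(\omega_0)H^2)>0$. So
$d(x)=1$ for all $x$.

Suppose now that $\ell=0$. If $K$ is finite, it is the number of leaves of a
finite tree. So $K\equiv1$ modulo $d_L=\gcd\{j-1:\P(L=j)>0\}$.

In the non-lattice case, let $F=\{\kappa>0\}$ and $x\in F$. Choose $k$ with
$Q^k(x,F)>0$ and $Q^{k+1}(x,F)>0$. Let $\P(L=j)>0$. The inequality
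$p_{jn}\ge\P(L=j)Q(p_n^j)$ shows by induction that $\mathcal S(x)$ contains
$j^k$ and $j^{k+1}$. It also contains $1$. So $d(x)$ divides
$\gcd(j^k-1,j^{k+1}-1)=j-1$, and $d(x)=d_L$ on $F$.

In the lattice case, if $Q(x,y)>0$ then $\mathcal S(x)$ contains a translate of
$\mathcal S(y)$, so $d(x)$ divides $d(y)$. By Lemma~\ref{L:irred}, $d(x)$ is
constant. It is not zero, since $\mathcal S(1)$ contains $1$ and an integer
larger than $1$.
\end{proof}

\subsubsection{The linearised operator}

Let $Z$ be a $\Lambda$-null Borel set with $\P(\xi\in Z)=\sigma$. Split
$Q=Q^\circ+Q^{\ac}$ according to whether $\xi\in Z$ or not. We claim that, for
some $\gamma<1$ and some large $M$, the weight
\[
\psi(x)=\min\big(1,e^{-3\theta(x-M)/4}\big)
\]
satisfies
\begin{equation}\label{contract}
Q^\circ(W\psi)\le\gamma\psi .
\end{equation}
Where $\psi(x)=1$, the left side is at most $\sigma W(0+)<1$. This settles
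regime~B. In regime~C and for $x>M$, the ratio $Q^\circ(W\psi)(x)/\psi(x)$ is
at most $\E[W(x+\xi)e^{-3\theta\xi/4};\xi\in Z,\,x+\xi>0]$. This bound does not
involve $M$, and as $x\to\infty$ it tends to
\[
m\E\big[e^{-3\theta\xi/4};\xi\in Z\big]
\le(m\sigma)^{1/4}\big(m\E[e^{-\theta\xi}]\big)^{3/4}<1 .
\]
Here we used H\"older's inequality and $m\le W(0+)$. The claim follows.

Let $\cB$ be the Banach space of complex Borel functions with
$\|g\|=\sup|g|/\psi<\infty$. Let $\cB_\theta\subset\cB$ be the analogous space
for the weight $e_\theta$. We have
\begin{equation}\label{gain}
\cG\psi^2\le Ce_\theta,\qquad \cG(V\psi)=o(\psi)\quad\text{at infinity}.
\end{equation}
In regime~C the first bound follows from $D\le m$, \eqref{conj} and
\eqref{green}, and it implies the second. In regime~B both follow from
$D\le G'(q)<1$ and $V\to0$.

The function $N(u)$ is $u^2$ times a bounded function that depends analytically
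on $u$. By \eqref{gain}, $u\mapsto\cG N(u)$ is therefore an analytic map from
the open set $\{u\in\cB:\sup(\omega_0+|u|)<R\}$ into $\cB_\theta$. By
\eqref{H}, this set contains every $u_s$ with $|s|\le s_0$. The differential of
the map at $u_s$ is $A_s=\cG V_s$.

Expand $\cG$ in words in $Q^\circ$ and $Q^{\ac}$, and single out the first
letter $Q^{\ac}$. This gives $A_s=A_s^\circ+A_s^{\ac}$, where
\[
A_s^\circ=\sum_{k\ge0}(Q^\circ D)^kQ^\circ V_s,\qquad
A_s^{\ac}=\sum_{k\ge0}(Q^\circ D)^kQ^{\ac}(I+D\cG)V_s .
\]
We omit the index when $s=s_0$. The kernels with index $s$ are dominated in
modulus by those without index.

\begin{lem}\label{L:compact}
Let $|s|\le s_0$.
\begin{enumerate}
\item $\|A_s^\circ\|\le\gamma$ on $\cB$.
\item If $(g_n)$ is bounded in $\cB$ and $g_n\to0$ a.e., then
$\|A_s^{\ac}g_n\|\to0$.
\item For $|z|>\gamma$, the operator $z-A_s$ is Fredholm of index $0$ on $\cB$.
\item The map $s\mapsto u_s\in\cB$ is continuous on the closed disc
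$|s|\le s_0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By \eqref{contract},
$Q^\circ V\psi\le\gamma\psi-Q^\circ D\psi\le\gamma(\psi-Q^\circ D\psi)$.
Telescoping gives $A^\circ\psi\le\gamma\psi$.

2. The functions $b_n=(I+D\cG)V|g_n|$ are uniformly bounded and tend to $0$
a.e. Let $\mathsf p$ be the density of the absolutely continuous part of the
law of $\xi$. Then $Q^{\ac}b_n(x)\le\int_\cX b_n(y)\mathsf p(y-x)\Lambda(\dd y)$.
This tends to $0$ uniformly for $x$ in bounded sets, because the corresponding
translates of $\mathsf p$ are tight and uniformly integrable.

The kernel $Q^\circ D$ preserves bounded convergence to $0$ that is uniform on
bounded sets, and its total mass is at most $\sigma W(0+)<1$. Hence
$A^{\ac}|g_n|\to0$ uniformly on bounded sets. At infinity,
$A^{\ac}|g_n|\le CA\psi=o(\psi)$ by \eqref{gain}.

3. Write $z-A_s=(z-A_s^\circ)(I-BA_s^{\ac})$, where $B=(z-A_s^\circ)^{-1}$. It
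suffices to show that $A_s^{\ac}BA_s^{\ac}$ is compact, since then
$(BA_s^{\ac})^2$ is compact.

Let $(g_n)$ be bounded in $\cB$. Along a subsequence, $g_n/\psi\to g/\psi$ in
the weak-$*$ topology of $L^\infty(\Lambda)$, for some $g\in\cB$. By part~2,
$A_s^{\ac}(x,\cdot)\ll\Lambda$ for every $x$. So $A_s^{\ac}(g_n-g)\to0$
pointwise. The operator $B$ is given by a kernel through its Neumann series, so
$BA_s^{\ac}(g_n-g)\to0$ pointwise by dominated convergence. Part~2 now gives
$\|A_s^{\ac}BA_s^{\ac}(g_n-g)\|\to0$.

4. Let $\delta=|u_s-u_{s'}|$. We have $|N'(u)|\le V$ when $|u|\le u_{s_0}$. So
\eqref{resum} gives $\delta\le|s-s'|H+A\delta$, and
\[
(1-\gamma)\|\delta\|\le|s-s'|\,\|H\|+\|A^{\ac}\delta\| .
\]
As $s'\to s$, $\delta$ tends to $0$ pointwise, and we apply part~2.
\end{proof}

\begin{lem}\label{L:perron}
There exist $h_0\in\cB$, positive everywhere, and a measure $\nu$, equivalent
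to $\Lambda$ on $\cX$ and with $\nu(\psi)<\infty$, such that $Ah_0=h_0$ and
$\nu A=\nu$. Moreover:
\begin{enumerate}
\item If $g\in\cB$ is real and $Ag-g$ has a.e.\ a constant sign, then $g$ is
a.e.\ a multiple of $h_0$. The same holds if $g\ge0$ is only finite a.e.\ and
$Ag\le g$ a.e.
\item $I-A$ has kernel $\C h_0$ and range $\ker\nu$.
\item If $|s|=s_0$ and $s^d\ne s_0^d$, then $I-A_s$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $0<s\le s_0$ and that the spectral radius $\varrho=\spr(A_s)$
exceeds $\gamma$. Since $A_s$ is a positive operator, $\varrho$ belongs to its
spectrum. By Lemma~\ref{L:compact}(3) and the analytic Fredholm theorem, it is
a pole of the resolvent. The leading Laurent coefficient is a non-zero positive
operator. It provides a non-negative eigenvector $g_s\ne0$ and a positive
eigenfunctional $\nu_s\ne0$ for the eigenvalue $\varrho$.

The identity $\nu_s=\nu_sA_s^{\ac}(\varrho-A_s^\circ)^{-1}$ and
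Lemma~\ref{L:compact}(2) show that $\nu_s$ is a measure, absolutely continuous
with respect to $\Lambda$. The function $g_s$ does not vanish a.e., since
otherwise $\varrho g_s=A_s^\circ g_s$ and $g_s=0$. As $A_s\ge QV_s$ and
$V_s>0$, Lemma~\ref{L:irred} shows that $g_s>0$ everywhere and that $\nu_s$ is
equivalent to $\Lambda$.

We now show that $\spr(A)=1$. If $I-A$ were invertible, the implicit function
theorem applied to \eqref{resum}, together with Lemma~\ref{L:compact}(4), would
continue $u_s$ analytically across $s_0$. This contradicts Pringsheim's
theorem, so $\spr(A)\ge1$.

Suppose that $\spr(A)>1$. We have $\|A_s-A\|\to0$ as $s\uparrow s_0$, and an
isolated part of the spectrum persists under small perturbations
\cite[Theorem~IV.3.16]{kato}. So $\spr(A_s)>1$ for some $s\in(0,s_0)$. By
convexity, $\delta=u_{s_0}-u_s>0$ satisfies $\delta\ge A_s\delta$. Then
$\nu_s(\delta)\ge\spr(A_s)\nu_s(\delta)$, which is absurd. Hence $\spr(A)=1$,
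and we take $h_0=g_{s_0}$ and $\nu=\nu_{s_0}$.

1. For $g\in\cB$, integration against $\nu$ gives $Ag=g$ a.e. Choose $c\in\R$
with $\nu(g-ch_0)=0$. The positive and negative parts $g_\pm$ of $g-ch_0$
satisfy $g_\pm\le Ag_\pm$ a.e., and hence $g_\pm=Ag_\pm$ a.e. By
Lemma~\ref{L:irred}, each of them is a.e.\ zero or a.e.\ positive. They have
the same integral and cannot both be positive, so both vanish a.e. For the
second statement, apply the first to $\min(g,jh_0)$ and let $j\to\infty$.

2. Let $Ag=g$. Applying part~1 to the real and imaginary parts gives $g=ch_0$
a.e. Then $g-ch_0=A^\circ(g-ch_0)$, so $g=ch_0$ everywhere. The range is
contained in $\ker\nu$, and it has codimension one because the index is $0$.

3. Let $A_sg=g$. Then $|g|\le\cG(|V_s||g|)\le A|g|$, so $|g|=ch_0$ a.e. Suppose
that $c>0$. Integration against $\nu$ gives $\nu(h_0)\le\nu(h_0|V_s|/V)$, which
contradicts Lemma~\ref{L:period}. So $g=0$ a.e. Then $g=A_s^\circ g$, and
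$g=0$. We conclude with Lemma~\ref{L:compact}(3).
\end{proof}

\subsubsection{The singular expansion}

We look for the solutions of $u=sH+\cG N(u)$ near $(u_{s_0},s_0)$ in the form
$u=u_{s_0}+th_0+v$, with $t\in\C$ and $v\in\ker\nu$. The differential of the
equation with respect to $(v,s)$ is
\[
(\dot v,\dot s)\longmapsto(I-A)\dot v-\dot sH .
\]
It is an isomorphism from $\ker\nu\times\C$ onto $\cB$, by
Lemma~\ref{L:perron}(2) and because $\nu(h_0)>0$ and $\nu(H)>0$. Hence all
nearby solutions lie on one analytic curve $t\mapsto(v(t),s(t))$.

Differentiating once gives $v'(0)=0$ and $s'(0)=0$. Differentiating twice and
applying $\nu$ gives
\[
s''(0)=-\frac{b}{\nu(H)},\qquad
b=\nu\Big(\cG\big(G''(\omega_{s_0})h_0^2\big)\Big)\in(0,\infty).
\]
So $t$ is an analytic function of a square root of $1-s/s_0$. By
Lemma~\ref{L:compact}(4), $(u_s,s)$ lies on the curve when $|s|<s_0$ and $s$ is
close to $s_0$. For real $s<s_0$ its parameter
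$t=\nu(u_s-u_{s_0})/\nu(h_0)$ is negative, which selects the branch. Thus $u_s$
extends to a slit neighbourhood of $s_0$, where
\begin{equation}\label{puiseux}
u_s=u_{s_0}-\sqrt{\frac{2s_0\nu(H)}{b}}\;h_0\,(1-s/s_0)^{1/2}
+\sum_{j\ge2}c_j(1-s/s_0)^{j/2}.
\end{equation}
The series converges in $\cB$. It also converges in $\cB_\theta$, because the
right side of \eqref{resum} is analytic with values in that space.

If $z^d=1$, then $u_{zs}(x)=z^{r(x)}u_s(x)$. This gives the expansion at
$zs_0$. At every other point of the circle $|s|=s_0$, the function $u_s$
continues analytically in $\cB$, and hence in $\cB_\theta$. This follows from
Lemma~\ref{L:perron}(3), Lemma~\ref{L:compact}(4) and the implicit function
theorem.

We apply the transfer theorem in $\cB_\theta$. The $d$ singularities contribute
equally when $n\equiv r(x)$, and $\Gamma(-1/2)=-2\sqrt\pi$. We obtain
\eqref{main} with
\begin{equation}\label{constant}
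h=d\,\sqrt{\frac{s_0\,\nu(H)}{2\pi b}}\;h_0 .
\end{equation}
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{T:fit}}

Write $f=f_{s_0}$ and $\omega=\omega_{s_0}$. The Stieltjes measure
$\varpi=-\dd f$ is finite, positive and carried by $[0,\infty)$. Let
$\varpi=\chi(y)\,\dd y+\varpi_{\rm s}$ be its Lebesgue decomposition, and let
$\mathcal L(X)$ denote the law of $X$. Since $\omega=P_\eta f$, we have on
$(0,\infty)$
\[
-\dd\omega=\varphi(x)\,\dd x+\varpi_{\rm s}*\mathcal L(-\eta),\qquad
\varphi=Q_\eta\chi .
\]
The measure $-\dd G(\omega)$ has a positive density with respect to
$-\dd\omega$. This density equals $W$ outside the countable set of jumps of
$\omega$. From $f=P_\zeta G(\omega)$ we deduce that, on $(0,\infty)$,
\[
\varpi=P_\zeta(W\varphi)(y)\,\dd y+\tilde\varpi,
\]
where $\tilde\varpi$ is a positive measure equivalent to
$\varpi_{\rm s}*\mathcal L(-\xi)$ on $(0,\infty)$.

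Let $\tilde\chi$ be the density of the absolutely continuous part of
$\tilde\varpi$. Then $\chi=P_\zeta(W\varphi)+\tilde\chi$ a.e., and so
\begin{equation}\label{phi}
\varphi=Q(W\varphi)+Q_\eta\tilde\chi\quad\text{a.e.}
\end{equation}
Iterating $\varphi\ge QV\varphi+QD\varphi$ gives $\varphi\ge A\varphi$ a.e. By
Lemma~\ref{L:perron}(1), $\varphi$ is a.e.\ a multiple of $h$. The relation
$h=Ah$ implies $h=Q(Wh)$, so \eqref{phi} forces $Q_\eta\tilde\chi=0$ a.e. Since
$\int_0^\infty Q_\eta\tilde\chi\ge\P(\eta\le0)\int_0^\infty\tilde\chi$, we get
$\tilde\chi=0$ a.e.

Consequently, on $(0,\infty)$, the measure $\varpi_{\rm s}*\mathcal L(-\xi)$ is
singular and equivalent to $\varpi_{\rm s}$. Suppose that
$\varpi_{\rm s}\ne0$. As $\xi$ takes negative values, the equivalence shows
that the support of $\varpi_{\rm s}$ is unbounded. As $\sigma<1$, the measure
$\varpi_{\rm s}*\mathcal L(-\xi)$ then has a non-zero absolutely continuous
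part on $(0,\infty)$, a contradiction.

So $\varpi_{\rm s}=0$. In particular $f(0+)=s_0$, and $-\dd\omega$ is a
multiple of $h(x)\,\dd x$. The multiple is positive because
$\omega>\omega_1\ge\ell=\omega(\infty)$.

Next, $h=\sum_{k\ge0}(Q^\circ W)^kQ^{\ac}(Wh)$, with uniform convergence. The
function $Q^{\ac}g$ is left-continuous for every bounded $g$, by the continuity
of translations in $L^1$. Since $W$ is continuous, $Q^\circ W$ preserves
bounded left-continuous functions. So $h$ is left-continuous, and it is
proportional to the left derivative of $\omega$ at every point.

Finally, $f_s(y)$ is a power series in $s$ with non-negative coefficients. If
$j\ge2$ and $\P(L=j)>0$, the coefficient of $s^j$ is at least
$\P(L=j)\E[\kappa(y+\zeta)^j]$, which stays away from $0$ as $y\downarrow0$.
Hence $s\mapsto f_s(0+)-s$ is strictly convex on $[1,s_0]$. It is non-positive
by Lemma~\ref{L:slide}, so it cannot vanish on $(1,s_0)$. \qed

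\subsection{Proof of Theorem~\ref{T:example}}

Here $\sigma=\P(\xi=0)=1/(\lambda+2)$. We have $2\E[e^{-\theta\xi}]\le1$ as
soon as $\theta\in(0,1)$ and
$1+\frac{\theta}{1-\theta}\le\frac{\lambda\theta}{1+\theta}$. For
$\lambda\ge6$ this holds with $\theta=1/2$, so we are in regime~C.

\subsubsection{A differential equation}

Let $\mathcal E$ be a standard exponential variable. Extend $\omega_s$ by $s$
on $(-\infty,0]$, and put $F_s(y)=\E[\omega_s(y-\mathcal E)]$ for $y\ge0$. Let
$w(s)$ be the generating function of the number of absorbed particles when the
process starts from $0$ and absorption takes place on $(-\infty,0)$. Put
$a(s)=s-w(s)$.

The particles that first jump below a level $y$ have independent exponential
undershoots, which are independent of their number. Therefore
\begin{equation}\label{flow}
\omega_s(x+y)=\omega_{F_s(y)}(x),\qquad \omega_s(y)=w(F_s(y)),\qquad
\partial_yF_s=\omega_s-F_s=-a(F_s).
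\end{equation}
For $1\le s\le s_0$ we have $F_s(y)\le s=F_s(0)$, and so
$w(s)=\omega_s(0+)\le s$.

Let $v(s)=\E[\omega_s(\mathcal E)]$. Conditioning on the first event gives
\[
(\lambda+2)w=w^2+s+\lambda v .
\]
In particular, $w$ has radius of convergence $s_0$. By \eqref{flow},
$v(F_s(y))=\int_y^\infty e^{y-z}\omega_s(z)\,\dd z$. Differentiating at $y=0$
gives $av'=w-v$. We eliminate $v$ and obtain, for $|s|<s_0$,
\begin{equation}\label{ode}
2a\,(w_*-w)\,w'=2a+w^2-w,\qquad w_*=1+\lambda/2 .
\end{equation}
The right side is positive on $(1,s_0)$, so $a>0$ and $w<w_*$ there. Thus
$\bar w:=w(s_0)\le\min(s_0,w_*)$. Note that
$\sigma G'(\omega_{s_0}(0+))=\bar w/w_*$.

The inverse function $s(w)$ solves
\[
\frac{\dd s}{\dd w}=\frac{2(s-w)(w_*-w)}{2(s-w)+w^2-w}.
\]
The right side is analytic at $(\bar w,s_0)$, so $s(w)$ is analytic at
$\bar w$. Its derivative vanishes there, by Pringsheim's theorem. This leaves
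three cases. With $\Delta=s_0-s$ and constants $c>0$, they are:
\[
\begin{array}{llll}
\text{(i)}&\bar w=s_0<w_*,& \Delta\sim c(\bar w-w)^2,
& a(s)\sim c\Delta^{1/2};\\[2pt]
\text{(ii)}&\bar w=s_0=w_*,& \Delta\sim c(\bar w-w)^3,
& a(s)\sim c\Delta^{1/3};\\[2pt]
\text{(iii)}&\bar w=w_*<s_0,& \Delta\sim c(\bar w-w)^2,
& a(s)=a(s_0)+c\Delta^{1/2}+O(\Delta).
\end{array}
\]
Near $s_0$, $a$ is a convergent power series in $\Delta^{1/2}$ or in
$\Delta^{1/3}$.

\subsubsection{The three exponents}

Fix $x>0$. We have $F_{s_0}(x)<s_0$. Otherwise \eqref{flow} would make
$\omega_{s_0}$ periodic, whereas it is larger than $1$ and tends to $1$. By
\eqref{flow}, $\omega_{s_0}$ is therefore analytic at $x$, with
$\omega_{s_0}'(x)<0$. Also by \eqref{flow}, for $1<s<s_0$,
\[
\omega_s(x)=\omega_{s_0}\big(x+\tau(s)\big),\qquad
\tau(s)=\int_s^{s_0}\frac{\dd z}{a(z)} .
\]
This formula continues $\omega_s(x)$ to a slit neighbourhood of $s_0$. In cases
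(i), (ii) and (iii) respectively, $\omega_s(x)-\omega_{s_0}(x)$ is equal to
\begin{gather*}
c\,\omega_{s_0}'(x)\Delta^{1/2}+O(\Delta),\qquad
c\,\omega_{s_0}'(x)\Delta^{2/3}+O(\Delta),\\
\omega_{s_0}'(x)\big(\Delta/a(s_0)-c\Delta^{3/2}\big)+O(\Delta^2),
\end{gather*}
where $c>0$ does not depend on $x$.

Now let $|s_1|=s_0$ with $s_1\ne s_0$. We use the following standard fact
\cite[Fact~5.2]{maillard}. If a solution of $y'=\Xi(y,s)$ in a disc has a limit
$y_1$ at a boundary point $s_1$, and $\Xi$ is analytic at $(y_1,s_1)$, then the
solution continues analytically to $s_1$.

The coefficients of order $0$ and $1$ of $w$ are positive, so
$|w(s_1)|<\bar w\le\min(s_0,w_*)$. Hence $a(s_1)\ne0$ and $w(s_1)\ne w_*$, and
$w$ continues to $s_1$ by \eqref{ode}. Next, \eqref{flow} gives
$a(s)\partial_sF_s(x)=a(F_s(x))$, and $|F_s(x)|\le F_{s_0}(x)<s_0$. So $F_s(x)$
and $\omega_s(x)=w(F_s(x))$ also continue to $s_1$.

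The transfer theorem now gives the announced equivalent, with $\alpha=3/2$,
$5/3$ and $5/2$ in cases (i), (ii) and (iii).

\subsubsection{Location of the three cases}

Put $\eps=2/\lambda$, $w=1+t/\eps$ and $a=t\rho(t)/\eps^2$. Then \eqref{ode}
becomes
\begin{equation}\label{rho}
t\rho'=\Psi_\eps(t,\rho):=\frac{2\rho(1-t)}{2\rho+t+\eps}-\rho-\eps .
\end{equation}
Case (i) occurs when $\rho$ vanishes before $t=1$, case (ii) when its first
zero is $t=1$, and case (iii) when $\rho>0$ on $[0,1]$.

We first identify $\rho(0)$. Let $\vartheta=a'(1)=1-w'(1)<1$. By \eqref{flow},
$\E^x[K]=w'(1)e^{-\vartheta x}$, so $\vartheta\ge1/2$ by \eqref{green}. Thus
$\rho(0)=\eps\vartheta/(1-\vartheta)\ge\eps$. By \eqref{rho}, $\rho(0)$ is a
zero of $\Psi_\eps(0,\cdot)$, that is, a root of
$2\rho^2+(3\eps-2)\rho+\eps^2$. The product of the two roots is $\eps^2/2$. So
$\rho(0)$ is the larger root $\rho_+(\eps)$, and it is simple.

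As $\Psi_\eps(0,\cdot)$ is concave, $\partial_\rho\Psi_\eps(0,\rho_+)<0$. The
point $(0,\rho_+)$ is therefore a saddle of the planar system $\dot t=t$,
$\dot\rho=\Psi_\eps(t,\rho)$. The graph of $\rho$ is a branch of its unstable
manifold, so it is unique and depends continuously on $\eps$. Since
$\Psi_\eps(t,0)=-\eps<0$, zeros of $\rho$ are transversal. It follows that
cases (i) and (iii) are open conditions on $\lambda\in[6,\infty)$.

For $\rho\ge0$ and $t\le1$, the function $\Psi_\eps$ is strictly decreasing in
$\eps$, and so is $\rho_+(\eps)$. By comparison of solutions, if some $\lambda$
is in case (ii) or (iii), then every larger $\lambda$ is in case (iii).

For $\lambda=6$, the solution is $\rho(t)=\frac13-t$, which is case (i).
(Explicitly, $w(s)=2-\sqrt{2-s}$ and $s_0=2$.)

For $\lambda=20$ and $0\le t\le\frac13$, we have
$\Psi_\eps(t,\frac14)\ge\frac5{14}-\frac7{20}>0$. Hence $\rho>\frac14$ on
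$[0,\frac13]$. Moreover $(t\rho)'\ge-\eps$ as long as $\rho\ge0$ and $t\le1$.
So $t\rho\ge\frac1{12}-\frac1{15}>0$ on $[\frac13,1]$, which is case (iii).

Therefore there is $\lambda_c\in(6,20)$ such that case (i) holds on
$[6,\lambda_c)$, case (ii) at $\lambda_c$, and case (iii) on
$(\lambda_c,\infty)$. \qed

\end{document}
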